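\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcounter{para}
\newcommand{\newpar}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dst}{\Delta^{\ast}}
\newcommand{\Flim}{F_{\mathrm{lim}}}
\newcommand{\Phinil}{\Phi_{\mathrm{nil}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert #1\rvert}
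\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}

\title{The optimal half-plane in the nilpotent orbit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Summary of the paper}

\newpar
The period mapping of a polarized variation of Hodge structure on the punctured unit disk is defined on the half-plane $\Re z<0$. Far to the left, it is very close to its nilpotent orbit $e^{zN}\Flim$. This is the nilpotent orbit theorem, proved by Schmid \cite{Sch} for integral variations and by Sabbah and Schnell \cite{SS} for complex ones. The theorem guarantees that the nilpotent orbit consists of polarized Hodge structures only on some smaller half-plane $\Re z\le x_0$. Sabbah and Schnell ask whether this is true on the whole of $\Re z<0$. In this paper, we answer their question and find the best possible half-plane for every period domain.

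\newpar
Suppose that the nonzero Hodge numbers lie in a range of $n+1$ consecutive ones, and let $2\pi\delta$ be the smallest angle between distinct eigenvalues of the monodromy ($\delta=1$ if there is only one). The \emph{first result} is that the nilpotent orbit theorem holds for every
\[
  x_0<-\frac{\kappa_n}{2\delta},\qquad\text{where}\qquad
  \kappa_1,\kappa_2,\kappa_3,\ldots=0,\ 1,\ 2,\ 2+\sqrt2,\ 3+\sqrt3,\ \ldots
\]
For $n\ge2$, the number $\kappa_n$ is the largest zero of a Laguerre polynomial. The rank of the variation plays no role. The \emph{second result} is that this bound cannot be improved, for any $n$ and any $\delta$. In particular, the answer to the question is yes for $n=1$ and no for every $n\ge2$, even when the monodromy is unipotent.

\subsection{What is new?}

\newpar
In \cite{SS}, the number $x_0$ is not explicit, and depends on a base point of the period domain and on the minimal polynomial of the monodromy. For integral variations with unipotent monodromy, Cattani, Deligne, and Kaplan \cite[\S2]{CDK} state Schmid's theorem with constants depending only on the rank. Deng \cite{Deng} extends the convergence part of the theorem to complex variations in several variables, and reproves the approximation part in one variable, again for an unspecified $x_0$. We know of no earlier sharp value for $x_0$. We take the results of \cite{SS} as our starting point, and make no attempt to optimize the constants in their distance estimate.

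\newpar
The usual proofs show that the nilpotent orbit is polarized because it is close to the period mapping. We count signs of hermitian forms instead. Several of the tools have a history. The transformation in Section~\ref{sec:transform} is the $L^2$-Hodge theory of Deligne and Zucker \cite{Zuc}, carried out for a single Fourier mode; at an eigenvalue, it is a version of the descent lemma of Cattani, Kaplan, and Schmid \cite{CKS} and of Kashiwara and Kawai \cite{KK}. Counting signs on orthogonal complements is the usual route to mixed Hodge--Riemann relations, as in Timorin's work \cite{Tim}. Our comparison theorem was suggested by the work of Ross and Toma \cite{RT} on Hodge--Riemann relations for Schur classes, and by the connection with totally positive Toeplitz matrices found by Macias Marques, McDaniel, and Seceleanu \cite{MMS}. The determinants that appear are close relatives of the tau functions of the relativistic Toda lattice studied by Ikeda, Iwao, and Maeno \cite{IIM}.

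\section{Overview of the results}

\subsection{The nilpotent orbit theorem}

\newpar
We follow the notation of \cite{SS}. Let $E$ be a polarized complex variation of Hodge structure on $\dst=\{0<\abs t<1\}$. Let $V$ be its space of multi-valued flat sections, $Q$ the hermitian pairing on $V$, and
\[
  \Phi\colon\HH=\{\Re z<0\}\to D,\qquad t=e^z,
\]
the period mapping. Then $\Phi(z+2\pi i)=T\Phi(z)$, where $T=T_se^{2\pi iN}$ with $T_s$ semisimple and $N$ nilpotent and self-adjoint for $Q$. We label the summands of a Hodge decomposition by their first index $k$, and normalize the sign of $Q$ so that $(-1)^kQ$ is positive on the $k$-th summand. We say that $E$ has \textbf{length at most $n$} if, after a shift of the indices, $F^0=V$ and $F^{n+1}=0$.

The eigenvalues of $T$ lie on the unit circle. Let $\delta(T)$ be the smallest $\delta>0$ such that $\lambda$ and $\lambda e^{2\pi i\delta}$ are both eigenvalues for some $\lambda$. Its possible values are the elements of $(0,\frac12]\cup\{1\}$.

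\newpar\label{par:known}
Write $T_s=e^{2\pi iS}$, with the eigenvalues of $S$ in a half-open interval of length $1$. We use the following results from \cite{SS}.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Convergence.} The mapping $\Psi_S(e^z)=e^{-z(S+N)}\Phi(z)$ extends holomorphically to the unit disk $\Delta$. The limit $\Flim=\lim e^{-zN}\Phi(z)$, for $\Re z\to-\infty$ with $\Im z$ bounded, exists. It is the direct sum of the filtrations induced by $\Psi_S(0)$ on the eigenspaces of $S$, viewed as the quotients $V_{\ge\alpha}/V_{>\alpha}$.
\item \emph{Approximation.} There are $C>0$, $x_0<0$, and $m\in\mathbb N$ such that, for $\Re z\le x_0$, the nilpotent orbit $\Phinil(z)=e^{zN}\Flim$ lies in $D$, and
\begin{equation}\label{eq:distance}
  d_D\bigl(\Phi(z),\Phinil(z)\bigr)\le C\abs{\Re z}^me^{-\delta(T)\abs{\Re z}}.
\end{equation}
Here $d_D$ is the invariant distance. The numbers $C$ and $x_0$ depend only on a base point of $D$ and on the minimal polynomial of $T$, and $m$ only on the rank.
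\item \emph{Limiting mixed Hodge structure.} $\Flim$ is the Hodge filtration of a mixed Hodge structure, for which $T_s\colon V\to V$ and $N\colon V\to V(-1)$ are morphisms.
\item \emph{Hodge norm estimates.} If $W$ is the weight filtration of $N$ and $v\in W_k$, then $\norm v^2_{\Phi(z)}=O(\abs{\Re z}^k)$ as $\Re z\to-\infty$ with $\Im z$ bounded.
\item \emph{Basic estimate.} The derivative of any period mapping $\HH\to D$ has length at most $C'/\abs{\Re z}$, where $C'$ depends only on the rank.
\end{enumerate}

\subsection{The optimal half-plane}

\newpar
Recall the Laguerre polynomials
\[
  \Lag_l^{(\alpha)}(s)=\sum_{j=0}^l\binom{l+\alpha}{l-j}\frac{(-s)^j}{j!}.
\]
Put $\kappa_1=0$. For $n=2l+\alpha\ge2$ with $\alpha\in\{0,1\}$, let $\kappa_n$ be the largest zero of $\Lag_l^{(\alpha)}$.

\begin{thm}[Nilpotent orbit theorem]\label{thm:main}
Let $E$ be a polarized complex variation of Hodge structure on $\dst$ of length at most $n$, where $n\ge1$. Then
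\[
  e^{zN}\Flim\in D\qquad\text{whenever}\qquad\Re z<-\frac{\kappa_n}{2\delta(T)}.
\]
Moreover, for every $x_0<-\kappa_n/2\delta(T)$, the estimate \eqref{eq:distance} holds on $\Re z\le x_0$. The exponent $m$ is the one in \textup{(B)}, and $C$ depends only on $x_0$ and on the data in \textup{(B)}.
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
Let $n\ge2$ and $\delta\in(0,\frac12]\cup\{1\}$. Let $D$ be a period domain with $n+1$ consecutive nonzero Hodge numbers. There is a polarized variation of Hodge structure on $\dst$, with period domain $D$ and with $\delta(T)=\delta$, such that $e^{zN}\Flim\notin D$ at every point of the line $\Re z=-\kappa_n/2\delta$.
\end{thm}

One has $\kappa_n<2n$, by Gershgorin's theorem for the Jacobi matrix of the Laguerre polynomials, and $\kappa_n/n\to2$ by \cite[\S6.32]{Sze}. So $\delta(T)\abs{\Re z}\ge n$ is always enough, and the right-hand side cannot be replaced by $cn$ for any $c<1$.

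\newpar
If the $k$-th Hodge number vanishes, then $F^k=F^{k+1}$ is flat by Griffiths transversality, and $E$ splits into an orthogonal direct sum. In Theorem~\ref{thm:main}, we may therefore take $n+1$ to be the largest number of consecutive nonzero Hodge numbers. The two theorems then give the optimal half-plane for every $D$. In particular, they settle the question at the end of the chapter on the nilpotent orbit theorem in \cite{SS}.

\begin{cor}
For a period domain $D$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every polarized variation on $\dst$ with period domain $D$ has $\Phinil(\HH)\subseteq D$.
\item $D$ does not have three consecutive nonzero Hodge numbers.
\end{enumerate}
\end{cor}

\begin{exa}
Let $V$ have basis $v_0,v_1,w$, with $Q(v_0,v_1)=Q(v_1,v_0)=-1$, $Q(w,w)=1$, and all other products zero. Let $\Phi^2(z)$ be spanned by
\[
  \omega(z)=v_0+\bigl(z+\tfrac12\bigr)v_1+e^zw,
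\]
and $\Phi^1(z)$ by $\omega(z)$ and $\omega'(z)$. Put $s=-2\Re z>0$. The Gram determinants of these two spaces are $s-1+e^{-s}>0$ and $(s+1)e^{-s}-1<0$, and so $\Phi$ is a period mapping with unipotent monodromy. The line $\Phinil^2(z)$ is spanned by $v_0+(z+\frac12)v_1$, whose square is $s-1$. Thus $\Phinil(z)\notin D$ for $-\frac12\le\Re z<0$.
\end{exa}

\newpar
Because the bound is universal, it passes to several variables without loss.

\begin{cor}\label{cor:several}
Consider a polarized complex variation of length at most $n$ on $(\dst)^d$, with unipotent monodromy transformations $e^{2\pi iN_1},\dots,e^{2\pi iN_d}$. Then $e^{z_1N_1+\dots+z_dN_d}\Flim\in D$ whenever $\Re z_j<-\kappa_n/2$ for every $j$.
\end{cor}

\subsection{Outline of the proof}

\newpar
There are four steps in the proof of Theorem~\ref{thm:main}.
\begin{enumerate}
\item By truncating Laurent series, we replace $\Phi$ by a period mapping of the form $e^{zR}F$. The length and the spectral gap are preserved, while the rank becomes very large (Section~\ref{sec:homogeneous}).
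\item Let $L$ be $-N$ divided by the gap. We show that $Q$ has the correct signature on $\Flim^k$ after multiplication by $(1+L)^{k-1}(1-L)^{k-n}$, and by certain related functions of $L$. This is the step that uses the bound on the length (Section~\ref{sec:transform}).
\item We prove that certain Toeplitz determinants are positive for $s>\kappa_n$. The Laguerre polynomials enter through Gaussian quadrature (Section~\ref{sec:toeplitz}).
\item We prove a comparison theorem. Given the second step, it allows us to test the multiplier $e^{sL}$ on finitely many models, each with a single Jordan block. On those, the test is exactly the third step (Section~\ref{sec:comparison}).
\end{enumerate}

\section{Homogeneous variations of Hodge structure}\label{sec:homogeneous}

\subsection{Filtered hermitian spaces}

\newpar
Let $V$ be a finite-dimensional vector space with a hermitian form $Q$, possibly degenerate, and a finite decreasing filtration $F$. For a self-adjoint operator $g$, we write $Q[g]$ for the form $Q(g\,\cdot,\cdot)$. Put
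\[
  h^k=\dim F^k/F^{k+1},\qquad e_k=h^k+h^{k+2}+h^{k+4}+\cdots,
\]
so that $\dim F^k=e_k+e_{k+1}$.

\begin{dfn}
We say that $(V,Q,F)$ is \textbf{positive at $k$} if $F^k$ contains a subspace of dimension $e_k$ on which $(-1)^kQ$ is positive definite. We say that it is \textbf{polarized at $k$} if $(-1)^kQ$ is nondegenerate on $F^k$, with $e_k$ positive and $e_{k+1}$ negative eigenvalues.
\end{dfn}

Positivity at $k$ and at $k+1$ implies being polarized at $k$. Consequently, $F$ is the Hodge filtration of a Hodge structure polarized by $Q$ if and only if $(V,Q,F)$ is positive at every $k$. In that case we say that $F$ is \textbf{polarized} by $Q$. If $R$ is self-adjoint, then $e^{zR}F$ is polarized by $Q$ if and only if $F$ is polarized by $Q[e^{2(\Re z)R}]$.

\subsection{Homogeneous variations and their pieces}

\newpar
Most of the argument takes place in the following finite-dimensional setting.

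\begin{dfn}
A \textbf{homogeneous variation} is a quadruple $(V,Q,F,R)$, where $R$ is self-adjoint with real eigenvalues, $RF^k\subseteq F^{k-1}$ for all $k$, and $F$ is polarized by $Q[e^{-sR}]$ for every $s\ge0$.
\end{dfn}

Let $V_\beta$ be the generalized eigenspaces of $R$. They are mutually orthogonal. We give $V_\beta$ the filtration induced by $F$ on $V_{\ge\beta}/V_{>\beta}$, and call it the \textbf{piece} at $\beta$. For $y\ge0$, let $\norm\cdot_y$ be the Hodge norm of $F_y=e^{-yR}F$.

\begin{lem}\label{lem:basic}
In a homogeneous variation, the following is true:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each piece is polarized by $Q[e^{-sR}]$ for $s\gg0$. In particular, the signature of $Q$ on $V_\beta$ is $\sum(-1)^kh^k(V_\beta)$.
\item One has $R^cF^kV_0=F^{k-c}V_0\cap R^cV_0$ for all $c\ge0$.
\item The function $\norm v_y$ grows at most polynomially, and is bounded if $Rv=0$.
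\item There is an operator $J\in\End(V)$ with $RJR=R$ and $\norm J_y=O(1+y)$.
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling $R$, we may assume that its eigenvalues lie in an interval of length less than $1$. Then $e^{zR}F$ is a period mapping with $R=S+N$, and by (A), its limiting Hodge filtration is the direct sum of the pieces. So (a) follows from (B), (b) from (C) and the strictness of morphisms, and (c) from (D). For (d), let $J=R^{-1}$ on $V_\beta$ for $\beta\ne0$. On $V_0$, choose Jordan chains $v,Nv,N^2v,\dots$, and put $Jv=0$ and $J(N^jv)=N^{j-1}v$ for the nonzero $N^jv$ with $j\ge1$. Then $JW_k\subseteq W_{k+2}$, and we apply (D) to the induced variation on $\End(V)$.
\end{proof}

\subsection{Reduction to the homogeneous case}

\newpar
Let $E$ be a polarized variation on $\dst$ of length at most $n$, and put $\delta=\delta(T)$.

\begin{prop}\label{prop:reduction}
Let $\lambda$ be an eigenvalue of $T$, and let $y_0>0$. There is a homogeneous variation $(\tilde V,\tilde Q,\tilde F,R)$, with $\tilde F^0=\tilde V$ and $\tilde F^{n+1}=0$, such that:
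\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ has no eigenvalue $\beta$ with $0<\abs\beta<\delta$.
\item The piece at $0$ is the $\lambda$-eigenspace of $T_s$, with the form $Q[e^{-2y_0N}]$, the filtration $\Flim$, and $R=N$.
\end{enumerate}
\end{prop}

\newpar
We begin with the construction. Let $B$ be the set of all $\beta\in\RR$ such that $\lambda e^{2\pi i\beta}$ is an eigenvalue of $T_s$, and let $V_\beta$ be the corresponding eigenspace, filtered by $\Flim$. Distinct points of $B$ are at least $\delta$ apart.

Choose a basis adapted both to $\Psi_S(0)$ and to the filtration by decreasing eigenvalues of $S$. By (A), it gives an element $M_0\in\GL(V)$ such that $M_0\Flim=\Psi_S(0)$ and such that $M_0-\id$ strictly raises the eigenvalues of $S$. A flag of holomorphic vector bundles on $\Delta$ has a holomorphic frame, and so $\Psi_S(t)=M(t)\Flim$ for a holomorphic mapping $M\colon\Delta\to\GL(V)$ with $M(0)=M_0$. Therefore
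\[
  \Phi(z)=e^{zN}\gamma(z)\Flim,\qquad
  \gamma(z)=e^{zS}M(e^z)e^{-zS}=\sum_{\mu\ge0}\gamma_\mu e^{\mu z}.
\]
Here $\gamma_0=\id$, the operator $\gamma_\mu$ maps $V_\beta$ into $V_{\beta+\mu}$, and the series converges absolutely on $\HH$. The inverse of $\gamma$ has an expansion of the same kind. By Griffiths transversality, each coefficient $\Theta_\mu$ of $\gamma^{-1}(N\gamma+\gamma')$ maps $\Flim^k$ into $\Flim^{k-1}$.

For $\Lambda\ge1$, let $\tilde V$ be the external direct sum of the $V_\beta$ with $\beta\in B$ and $\abs\beta\le\Lambda$. Let $R$ act as $\beta+N$ on $V_\beta$, and define
\[
  (\Gamma f)_\nu=\sum_{\beta\le\nu}\gamma_{\nu-\beta}f_\beta,\qquad
  \tilde F^k=\Gamma\Bigl(\bigoplus_\beta F^kV_\beta\Bigr).
\]
Since $(\Gamma^{-1}R\Gamma f)_\nu=\nu f_\nu+\sum_\beta\Theta_{\nu-\beta}f_\beta$, we have $R\tilde F^k\subseteq\tilde F^{k-1}$. Finally, put
\[
  \tilde Q=\bigoplus_\nu e^{-2\phi(\nu)}Q\bigl[e^{-2\phi'(\nu)N}\bigr],\qquad
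  \phi(0)=0,\quad\phi'(\nu)=y_1+\frac{\abs\nu}{\sqrt\Lambda},
\]
with $y_1=y_0$. Both (a) and (b) are clear. Replacing $\tilde Q$ by $\tilde Q[e^{-sR}]$ amounts to taking $y_1=y_0+s/2$. It remains to show that, for large $\Lambda$, the form $\tilde Q$ polarizes $\tilde F$ for every $y_1\ge y_0$.

\newpar
Fix $k$ and a norm on $V$. In the coordinates $f_\beta=e^{\phi(\beta)}x_\beta$, with $x_\beta\in F^kV_\beta$, the restriction of $\tilde Q$ to $\tilde F^k$ has the blocks
\begin{equation}\label{eq:blocks}
  A_{\beta\beta'}(x,x')=\sum_{\nu\ge\beta,\beta'}e^{\phi(\beta)+\phi(\beta')-2\phi(\nu)}\,
  Q\bigl(e^{-2\phi'(\nu)N}\gamma_{\nu-\beta}x,\ \gamma_{\nu-\beta'}x'\bigr).
\end{equation}
Fix $\beta'$, and put $y=\phi'(\beta')$. The main term, with $\beta=\nu=\beta'$, is $Q[e^{-2yN}]$ on $F^kV_{\beta'}$. By (B), it is polarized at $k$ for large $y$. Its matrix is polynomial in $y$, and so the inverse matrix grows at most polynomially.

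In every other term, one of the intervals $[\beta,\nu]$ and $[\beta',\nu]$ contains an interval of length $\delta$ with endpoint $\beta'$, and on that interval $\phi'\ge y-1$. With $\mu=\nu-\beta$ and $\mu'=\nu-\beta'$, the term is therefore bounded by
\[
  C(1+y+\mu')^{\dim V}\,\norm{\gamma_\mu}\,\norm{\gamma_{\mu'}}\,e^{-y_0(\mu+\mu')}e^{-\delta y}.
\]
This is summable over $\mu$ and $\mu'$, and $C$ is independent of $\Lambda$ and $y_1$. So there is a number $Y$, also independent of $\Lambda$ and $y_1$, with the following property: if $\phi'(\beta')\ge Y$, then the smallest singular value of the main term exceeds the sum of the norms of all the other terms. For $y_1\ge Y$, the form has the same signature as its main terms, and so it is polarized at $k$. It now suffices to prove that, for large $\Lambda$, the form is nondegenerate for every $y_1\ge y_0$.

\newpar
We use the method of limit operators, familiar from the theory of Toeplitz matrices. Suppose that there are null vectors $x$ for a sequence of pairs $(\Lambda,y_1)$ with $\Lambda\to\infty$. Normalize them so that $\max\norm{x_\beta}=1$, attained at $\beta_*$. By the choice of $Y$, we have $\phi'(\beta_*)<Y$, and in particular $\abs{\beta_*}<Y\sqrt\Lambda$. Translate the indices by an integer so that $\beta_*\in[0,1)$, and pass to a subsequence along which $\phi'(\beta_*)$ converges to some $y\ge y_0$ and each $x_\beta$ converges. Dominated convergence in \eqref{eq:blocks} gives a bounded nonzero family $(x_\beta)_{\beta\in B}$ with
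\[
  \sum_\beta\sum_{\nu\ge\beta,\beta'}e^{-y(2\nu-\beta-\beta')}\,
  Q\bigl(e^{-2yN}\gamma_{\nu-\beta}x_\beta,\ \gamma_{\nu-\beta'}x'\bigr)=0
\]
for all $\beta'\in B$ and $x'\in F^kV_{\beta'}$. Let $x(\theta)=\sum x_\beta e^{i\beta\theta}$, a distribution on $\RR$ with values in $\Flim^k$. Because the eigenspaces of $T_s$ are orthogonal, the expressions above are the Fourier coefficients of
\[
  Q\bigl(e^{zN}\gamma(z)x(\theta),\ e^{zN}\gamma(z)x'\bigr),\qquad z=-y+i\theta.
\]
This distribution therefore vanishes for all $x'\in\Flim^k$. But $Q$ is nondegenerate on $\Phi^k(z)=e^{zN}\gamma(z)\Flim^k$, and so $x(\theta)=0$. This contradiction proves Proposition~\ref{prop:reduction}.

\section{Changing the polarization}\label{sec:transform}

\subsection{A transformation of homogeneous variations}

\newpar
Let $(V,Q,F,R)$ be a homogeneous variation, and let $\xi\in\RR$. Put
\[
  \hat V=V/\ker(\xi-R),\qquad\hat Q=Q[\xi-R],
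\]
and let $\hat F^k$ be the image in $\hat V$ of
\[
  F^k+\bigl\{v\in V_{>\xi}\bigm|(\xi-R)v\in F^{k-1}\bigr\}.
\]
The effect on the pieces can be read off from the definition:
\begin{enumerate}[label=(\roman*)]
\item For $\beta<\xi$, the filtration on $V_\beta$ is unchanged, and the form becomes $Q[\xi-R]$.
\item The piece at $\xi$ is $V_\xi/\ker(\xi-R)$, with the quotient filtration and the form $Q[\xi-R]$.
\item For $\beta>\xi$, the operator $\xi-R$ identifies the new piece with $V_\beta$, filtered by $F^{\bullet-1}$, with the form $Q[(\xi-R)^{-1}]$.
\end{enumerate}

\begin{prop}\label{prop:transform}
The quadruple $(\hat V,\hat Q,\hat F,R)$ is a homogeneous variation.
\end{prop}

We may assume that $\xi=0$. Clearly $R\hat F^k\subseteq\hat F^{k-1}$. Since $Q$ can be replaced by $Q[e^{-sR}]$, we only have to show that $\hat Q$ polarizes $\hat F$. We do this by constructing the Hodge decomposition from harmonic functions on a half-line.

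\newpar
Let $V=\bigoplus V_y^k$ be the Hodge decomposition of $F_y=e^{-yR}F$, and let $C=C_y$ act as $(-1)^k$ on $V_y^k$. For $\varphi\colon[0,\infty)\to V$, put
\[
  \dbar\varphi=\dot\varphi+R\varphi,\qquad\partial\varphi=\dot\varphi-R\varphi.
\]
The operator $\dbar$ preserves sections of $F_y^k$, and $\partial$ preserves sections of $(F_y^k)^\perp=e^{yR}(F^k)^\perp$. Together with $RF^k\subseteq F^{k-1}$, this shows that $\dbar$ maps sections of $V_y^k$ into $V_y^k\oplus V_y^{k+1}$, and that $\partial$ maps them into $V_y^k\oplus V_y^{k-1}$.

Let $\mathcal H$ be the space of locally absolutely continuous $\varphi$ whose energy
\[
  \int_0^\infty\bigl(\norm{\dbar\varphi}_y^2+\norm{\partial\varphi}_y^2\bigr)dy
  =2\int_0^\infty\bigl(\norm{\dot\varphi}_y^2+\norm{R\varphi}_y^2\bigr)dy
\]
is finite. We claim that, for $\varphi,\psi\in\mathcal H$,
\begin{equation}\label{eq:stokes}
  2\hat Q\bigl(\varphi(0),\psi(0)\bigr)=\int_0^\infty\Bigl(Q(\dbar\varphi,\dbar\psi)-Q(\partial\varphi,\partial\psi)\Bigr)dy.
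\end{equation}
The integrand is the derivative of $2Q(R\varphi,\psi)$, which therefore has a limit as $y\to\infty$. By Lemma~\ref{lem:basic}(d), the function $Q(R\varphi,\psi)=Q(JR\varphi,R\psi)$ becomes integrable after division by $1+y$. So the limit is zero, and \eqref{eq:stokes} follows.

Say that $\varphi\in\mathcal H$ has \textbf{type $k$} if $\dbar\varphi\in V_y^k$ and $\partial\varphi\in V_y^{k-1}$ for almost all $y$. Let $\hat V^k\subseteq\hat V$ consist of the initial values of such functions. By \eqref{eq:stokes}, the subspaces $\hat V^k$ are mutually orthogonal, and $(-1)^k\hat Q$ is positive definite on $\hat V^k$.

\begin{lem}
The subspaces $\hat V^k$ span $\hat V$.
\end{lem}

\begin{proof}
The functions in $\mathcal H$ that vanish at $0$ form a Hilbert space for the energy. So every $v\in V$ is the initial value of a function $\varphi$ of least energy. Put $\eta=\dbar\varphi$ and $\zeta=\partial\varphi$. Then $\partial\eta=\dbar\zeta$, and the Euler--Lagrange equation reads $\partial(C\eta)=-\dbar(C\zeta)$. In particular, $\varphi$ is smooth.

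Write $\eta^k$ and $\zeta^k$ for the Hodge components. Adding and subtracting the two equations, we find that $\sum(\partial\eta^k-\dbar\zeta^{k-1})=0$, where the sum is over all even $k$, or over all odd $k$. The $k$-th term lies in $V_y^k\oplus V_y^{k-1}$, and so each term vanishes. In other words,
\[
  \frac d{dy}\bigl(\eta^k-\zeta^{k-1}\bigr)=R\bigl(\eta^k+\zeta^{k-1}\bigr).
\]
For $w\in\ker R$, the function $Q(\eta^k-\zeta^{k-1},w)$ is thus constant. It is square-integrable by Lemma~\ref{lem:basic}(c), hence zero. So $\eta^k-\zeta^{k-1}$ takes values in $RV$, and there is a function $\varphi_k$ with
\[
  2R\varphi_k=\eta^k-\zeta^{k-1},\qquad2\dot\varphi_k=\eta^k+\zeta^{k-1}.
\]
It has type $k$, and $\sum\varphi_k(0)\equiv v$ modulo $\ker R$.
\end{proof}

\newpar
To finish the proof of Proposition~\ref{prop:transform}, we show that $\hat F^k=\bigoplus_{j\ge k}\hat V^j$. Let $\chi$ be a smooth function with compact support and $\chi(0)=1$.

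An element of $\hat F^k$ is represented by $v_1+v_2$, with $v_1\in F^k$, $v_2\in V_{>0}$, and $Rv_2\in F^{k-1}$. The function $\varphi=e^{-yR}(\chi v_1+v_2)$ lies in $\mathcal H$, and satisfies $\dbar\varphi\in F_y^k$ and $\partial\varphi\in F_y^{k-1}$. By \eqref{eq:stokes}, its initial value is orthogonal to $\hat V^j$ for $j<k$. This gives one inclusion.

For the other one, suppose that $v$ is $\hat Q$-orthogonal to $\hat F^k$. Then $v$ is $Q$-orthogonal to $RF^k+(F^{k-1}\cap V_{>0})$. By Lemma~\ref{lem:basic}(b), this subspace contains $F^{k-1}\cap RV_{\ge0}$. Modulo $\ker R$, we can therefore write $v=v_1+v_2$, with $v_1\in(F^{k-1})^\perp$ and $v_2\in V_{<0}$. Both $Rv$ and $Rv_1$ lie in $(F^k)^\perp$, hence so does $Rv_2$. The function $\varphi=e^{yR}(\chi v_1+v_2)$ lies in $\mathcal H$, and satisfies $\dbar\varphi\in(F_y^k)^\perp$ and $\partial\varphi\in(F_y^{k-1})^\perp$. By \eqref{eq:stokes}, $v$ is orthogonal to $\hat V^j$ for $j\ge k$. Since $\hat Q$ is nondegenerate, this gives the second inclusion.

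\subsection{Positivity on the piece at zero}

\newpar\label{par:gap}
Now suppose that $F^0=V$ and $F^{n+1}=0$, and that $R$ has no eigenvalue $\beta$ with $0<\abs\beta\le1$. Let $U=V_0$ be the piece at zero, and let $L$ be the nilpotent operator $-R$ on $U$. For $c\ge0$, give $U_c=U/\ker L^c$ the quotient filtration.

\begin{prop}\label{prop:pick}
Let $a,b,c\ge0$ be integers with $a+c\ge k-1$ and $b\ge n-k$. Then $U_c$, with the form $Q[L^c(1+L)^a(1-L)^{-b}]$, is polarized at $k$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:transform} $c$ times with $\xi=0$, then $a$ times with $\xi=1$, and then $b$ times with $\xi=-1$. Lower the indices of the filtration by $b$, and multiply the form by $(-1)^b$. We obtain a homogeneous variation $(V',Q',F,R)$. By (i)--(iii), its piece $U'$ at zero is $U_c$ with the form in the statement. Moreover,
\[
  h^j(V'_\beta)=0\quad\text{if $\beta<0$ and $j>n-b$, or if $\beta>0$ and $j<a+c$.}
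\]
It suffices to prove that $Q'$ is nondegenerate on $F^kU'$. Indeed, the same is then true for $Q'[e^{-sR}]$ for all $s\ge0$, and the signature is correct for large $s$ by Lemma~\ref{lem:basic}(a).

Suppose first that $a+c\ge k$ and $b\ge n-k+1$. Then $V'_{>0}\subseteq F^k\subseteq V'_{\ge0}$. So $F^k$ is the orthogonal direct sum of $F^kU'$ and $V'_{>0}$, and we are done.

In general, use the words positive and negative with reference to $(-1)^kQ'$. We have $F^{k+1}\subseteq V'_{\ge0}$. The subspace $A=F^k\cap V'_{\ge0}$ lies between $F^{k+1}$ and $F^k$, and so $V'_{\ge0}$ is polarized at $k$. The signature of $V'_{\ge0}$ is given by Lemma~\ref{lem:basic}(a). It follows that the orthogonal complement $A'$ of $A$ in $V'_{\ge0}$ is nondegenerate, and that its number of positive eigenvalues is
\[
  d=h^{k-2}(U')+h^{k-4}(U')+\cdots.
\]
(The pieces with $\beta>0$ do not contribute, because $a+c\ge k-1$.) The space $A'$ contains the orthogonal complement $K$ of $F^kU'$ in $U'$.

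The case already treated, with $k-1$ and $b+2$ in place of $k$ and $b$, shows that $Q''=Q'[(1-L)^{-2}]$ is polarized at $k-1$ on $U'$. So the $Q''$-orthogonal complement of $F^{k-1}U'$ contains a subspace of dimension $d$ on which $(-1)^kQ''$ is positive definite. The operator $(1-L)^{-1}$ carries $Q''$ to $Q'$. It maps this subspace into $K$, because $(1-L)F^kU'\subseteq F^{k-1}U'$. Thus $K$ contains a maximal positive subspace of $A'$. The complement of that subspace in $A'$ is negative definite, and so $K$ is nondegenerate. Hence $F^kU'$ is nondegenerate.
\end{proof}

\section{Results about Toeplitz determinants}\label{sec:toeplitz}

\subsection{Notation}

\newpar\label{par:hankel}
For a real power series $f=\sum f_jL^j$ with $f_0=1$, and for $c,r\ge0$, put
\[
  \tau_{c,r}(f)=\det\bigl(f_{c-i+j}\bigr)_{0\le i,j<r},
\]
where $f_j=0$ for $j<0$. This equals $1$ if $c=0$ or $r=0$. By the Jacobi--Trudi formulas \cite[I.3]{Mac}, it is the Schur function of a rectangle with $r$ rows and $c$ columns, and
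\[
  \tau_{c,r}\bigl(f(L)\bigr)=\tau_{r,c}\bigl(1/f(-L)\bigr).
\]
It is positive for $f=e^L$, and for $f=(1-2L)^{-d}$ with $d\ge r$.

Write $[L^l]$ for the coefficient of $L^l$. On polynomials of degree less than $r\le l+1$, the hermitian form $[L^l](fA\bar A')$ has Gram determinant $(-1)^{r(r-1)/2}\tau_{l+1-r,r}(f)$. So if $\tau_{l+1-j,j}(f)>0$ for $1\le j\le r$, then the Gram--Schmid process, applied to $1,L,\dots,L^{r-1}$, produces vectors whose squares have the signs $+,-,+,\dots$.

\subsection{The positivity of the determinants}

\newpar
For integers $b,b'\ge0$, we abbreviate
\[
  \tau_{c,r}(b,b')=\tau_{c,r}\Bigl(e^{sL}(1+L)^{-b}(1-L)^{b'}\Bigr).
\]
This is a polynomial in $s$ with leading coefficient $\tau_{c,r}(e^L)>0$. It satisfies $\tau_{c,r}(b,b')=\tau_{r,c}(b',b)$.

\begin{prop}\label{prop:toeplitz}
If $s>\kappa_n$ and $c+r+b+b'\le n+1$, then $\tau_{c,r}(b,b')>0$.
\end{prop}

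\begin{lem}\label{lem:quadrature}
Let $q\ne0$ be a polynomial of degree at most $n-2$ that is nonnegative on $[0,\infty)$. Then $\int_0^\infty(s-x)q(x)e^{-x}dx>0$ for $s>\kappa_n$.
\end{lem}

\begin{proof}
There is a quadrature formula for $e^{-x}dx$, exact in degree $n-1$, with positive weights and with nodes in $[0,\kappa_n]$. For $n=2l$, it is the Gauss formula, whose nodes are the zeros of $\Lag_l^{(0)}$. For $n=2l+1$, it is the Gauss--Radau formula, whose nodes are $0$ and the zeros of $\Lag_l^{(1)}$; see \cite[\S1.4]{Gau}. Hence $\int_0^\infty(\kappa_n-x)qe^{-x}dx\ge0$.
\end{proof}

\newpar
We first prove Proposition~\ref{prop:toeplitz} for $b'=0$. We may assume that $c,r\ge1$, and it is enough to show that $\tau_{c,r}(b,0)\ne0$ for $s>\kappa_n$. If the determinant vanishes, there is a real polynomial $A\ne0$ of degree less than $r$ such that the coefficients of $L^c,\dots,L^{c+r-1}$ in $Ae^{sL}(1+L)^{-b}$ are zero. By partial fractions,
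\[
  A(L)(1+L)^{-b}=A_1(L)+\int_0^\infty e^{-Lx}x^{\max(b-r,0)}p(x)e^{-x}dx,
\]
with polynomials of degrees $\deg A_1<r-b$ and $\deg p<\min(r,b)$. Consider the functional
\[
  \ell(\psi)=\bigl(A_1(-d/dx)\psi\bigr)(0)+\int_0^\infty\psi(x)x^{\max(b-r,0)}p(x)e^{-x}dx.
\]
It takes $e^{L(s-x)}$ to $Ae^{sL}(1+L)^{-b}$. So it vanishes on $(s-x)^c$ times any polynomial of degree less than $r$. With $\psi=(s-x)^cx^{\max(r-b,0)}p$, we get
\[
  \int_0^\infty(s-x)^cx^{\abs{b-r}}p(x)^2e^{-x}dx=0.
\]
If $c$ is even, this forces $p=0$. If $c$ is odd, it does so by Lemma~\ref{lem:quadrature}, because $(s-x)^{c-1}x^{\abs{b-r}}p^2$ has degree at most $c+r+b-3\le n-2$. Since $s>0$, the admissible $\psi$ have arbitrary derivatives of order less than $r$ at the origin, and so $A_1=0$ as well. This contradicts $A\ne0$. The case $b=0$ follows by symmetry.

\newpar
The general case follows by induction on $b+b'$ from the next identity. All the factors in it, other than the first, have a smaller value of $b+b'$, and none has a larger value of $c+r+b+b'$.

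\begin{lem}
For $c,r,b,b'\ge1$, one has
\begin{multline*}
  \tau_{c,r}(b,b')\,\tau_{c,r+1}(b-1,b'-1)\\
  =\tau_{c+1,r}(b-1,b')\,\tau_{c-1,r+1}(b,b'-1)+\tau_{c,r}(b-1,b')\,\tau_{c,r+1}(b,b'-1).
\end{multline*}
\end{lem}

\begin{proof}
Let $g=e^{sL}(1+L)^{-b}(1-L)^{b'-1}$. In $\RR^{r+1}$, consider the vectors
\[
  w_j=(g_j,g_{j-1},\dots,g_{j-r}),\qquad v_j=w_j+w_{j-1},\qquad e=(1,\dots,1),
\]
and the alternating form $\langle x,y\rangle=\det(x,v_{c+1},\dots,v_{c+r-1},y)$. Passing from $w_j$ to $v_j$ multiplies $g$ by $1+L$. In a determinant with last column $e$, subtracting from each row the next one multiplies $g$ by $1-L$. This gives
\begin{align*}
  \langle w_c,e\rangle&=\tau_{c,r}(b,b'),&
  \langle v_c,v_{c+r}\rangle&=\tau_{c,r+1}(b-1,b'-1),\\
  \langle v_{c+r},e\rangle&=(-1)^{r-1}\tau_{c+1,r}(b-1,b'),&
  \langle v_c,w_c\rangle&=(-1)^{r-1}\tau_{c-1,r+1}(b,b'-1),\\
  \langle v_c,e\rangle&=\tau_{c,r}(b-1,b'),&
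  \langle w_c,v_{c+r}\rangle&=\tau_{c,r+1}(b,b'-1).
\end{align*}
The identity is the Pl\"ucker relation for the four vectors $v_c,w_c,v_{c+r},e$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

\subsection{A change of variables}

\newpar
We return to the space $U$ of \S\ref{par:gap}, and put
\[
  u=\frac L{1+L},\qquad\rho=1-2u=\frac{1-L}{1+L},
\]
\[
  G^k=(1+L)^kF^kU,\qquad P=Q\bigl[(1+L)^{-1}(1-L)^{-n}\bigr].
\]
Then $G$ is a decreasing filtration with $uG^k\subseteq G^{k-1}$ and $G^{n+1}=0$. On each $U_c=U/\ker u^c$, it has the same Hodge numbers as $F$. In this section, positivity always refers to the filtration $G$. We need two facts.
\begin{enumerate}[label=(U\arabic*)]
\item One has $G^cU_c=U_c$. For every $f\in\RR[[u]]$ with $f(0)>0$, the form $P[u^cf]$ is nondegenerate on $U_c$, with signature $\sum(-1)^jh^j(U_c)$.
\item For $0\le c<k\le n$, the forms $P[u^c\rho^k]$ and $P[u^c\rho^{k-1}]$ on $U_c$ are positive at $k$.
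\end{enumerate}
The first follows from Lemma~\ref{lem:basic}(a),(b) and Proposition~\ref{prop:transform}, because a real power series with positive constant term is a square. The second is Proposition~\ref{prop:pick}. Indeed, $(1+L)^k$ identifies the two forms with
\[
  Q\bigl[L^c(1+L)^{k-1-c}(1-L)^{k-n}\bigr]\quad\text{and}\quad Q\bigl[L^c(1+L)^{k-c}(1-L)^{k-n-1}\bigr]
\]
on $F^kU_c$.

\subsection{Models and multipliers}

\newpar
For $0\le l\le t\le n$, the \textbf{model} $M=M_{t,l}$ is the space $\CC[u]/(u^{l+1})$, with the form
\[
  P(A,A')=(-1)^t[u^l]\bigl(\rho^{-t}A\bar A'\bigr).
\]
The subspace $G^k$ is spanned by the polynomials of degree at most $t-k$. Thus $h^j(M)=1$ for $t-l\le j\le t$. The quotient $M_c=M/\ker u^c$, with the form $P[u^c]$, is $M_{t,l-c}$ for $c\le l$, and is zero otherwise. The models have the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item For $j<i$, the form $P[\rho^j]$ is polarized at $i$. Also, (U1) holds for $M$.
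\item For $t-l<k\le t$, the radical of $P[\rho^k]$ on $G^k$ is spanned by $\rho^{t-k}$.
\end{enumerate}
The first follows from \S\ref{par:hankel}, applied to $f=(1-2u)^{-(t-j)}$, because $\dim G^i\le t-j$ when $i\le t$. For the second, $\rho^{t-k}$ lies in the radical because $t-k<l$, and the hyperplane $G^{k+1}$ is nondegenerate by (M1).

\newpar
Although we only care about power series, the induction needs certain matrices of power series as well.

\begin{dfn}
Let $1\le k\le n+1$. A \textbf{multiplier of level $k$} is a symmetric matrix $\cT=(\cT_{cc'})_{c,c'\in I}$ over $\RR[[u]]$, of one of the following two kinds:
\begin{enumerate}[label=(\alph*)]
\item A \emph{scalar}: $I=\{0\}$, and $\cT$ is any power series.
\item A \emph{ladder}: $I=\{c_0,\dots,k-1\}$ with $0\le c_0<k$, the matrix is tridiagonal, and
\[
  \cT_{c-1,c}\in\RR^\times u^c,\qquad
  \cT_{cc}\in\RR u^c+\RR u^{c+1}\ \ (c<k-1),\qquad
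  \cT_{k-1,k-1}\in u^{k-1}\RR[[u]].
\]
\end{enumerate}
We say that $\cT$ is \textbf{positive on $U$} if the space $\bigoplus_{c\in I}U_c$, with the hermitian form
\[
  \sum_{c,c'\in I}P\bigl(\rho^{k-1}\cT_{cc'}z_c,\,z'_{c'}\bigr),
\]
is positive at $k$. Positivity on a model is defined in the same way.
\end{dfn}

\begin{thm}[Comparison theorem]\label{thm:comparison}
A multiplier that is positive on all the models is positive on $U$.
\end{thm}

\subsection{Proof of the comparison theorem}

\newpar
We argue by descending induction on the level. For $k=n+1$, there is nothing to prove. So let $\cT$ be a multiplier of level $k\le n$ that is positive on all the models. We view it as a quadratic form $\cT(z)=\sum\cT_{cc'}z_cz_{c'}$.

\begin{lem}
After rescaling the variables by nonzero real numbers, a ladder $\cT$ takes the form
\begin{equation}\label{eq:normal}
  \cT(z)=\sum_{c=c_0}^{k-1}p_cu^c\rho\,z_c^2+\sum_{c=c_0+1}^kq_cu^c(z_c-z_{c-1})^2,\qquad z_k=0.
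\end{equation}
Here the $p_c$ and the $q_c$ with $c<k$ are positive real numbers, and $q_k\in\RR[[u]]$ satisfies $q_k(0)>0$. The same holds for a scalar $\cT$, if we put $c_0=0$ and $z_0=\dots=z_{k-1}$, and omit the terms $q_c$ with $c<k$.
\end{lem}

\begin{proof}
Positivity on $M_{k,l}$, for $0\le l\le k$, says that the real quadratic form $[u^l](\cT/\rho)$ is positive definite in the variables $z_c$ with $c\le l$. For a scalar, this is already the assertion.

For a ladder, we proceed by increasing $c$, starting from $q_{c_0}=0$. Suppose that $q_c$ has been found, and that the variables up to $z_c$ have been rescaled. Define $p_c$ and $q_{c+1}$ by
\[
  \cT_{cc}=u^c\bigl(q_c+p_c\rho+q_{c+1}u\bigr).
\]
At the vector with $z_{c_0}=\dots=z_c=1$ and all other entries zero, $\cT/\rho$ takes the value
\[
  \sum_{j\le c}p_ju^j+q_{c+1}u^{c+1}/\rho.
\]
Taking $l=c$ and $l=c+1$ gives $p_c>0$ and $q_{c+1}(0)>0$. If $c<k-1$, we now rescale $z_{c+1}$ so that $\cT_{c,c+1}=-q_{c+1}u^{c+1}$, and continue.
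\end{proof}

\newpar
The following construction makes sense both for $U$ and for the models; we write it for $U$. Let $X=\bigoplus_{c\in I}U_c$, with the form defined by $\cT$. Let $Y$ be the orthogonal direct sum of one space for each term in \eqref{eq:normal}:
\begin{enumerate}
\item the space $U_c$ with the form $P[p_cu^c\rho^k]$, for each term of the first sum;
\item the space $U_c$ with the form $P[q_cu^c\rho^{k-1}]$, for each term of the second sum.
\end{enumerate}
Using the projections $U_{c-1}\to U_c$, we get an isometric embedding
\[
  \iota\colon X\to Y,\qquad\iota(z)=\bigl((z_c)_c,\ (z_c-z_{c-1})_c\bigr).
\]
Now let $X'=\bigoplus_{c=c_0+1}^kU_c$. Using the injections $u\colon U_{c+1}\to U_c$, we define
\[
  \iota'\colon X'\to Y,\qquad
  \iota'(w)=\Bigl(\bigl(p_c^{-1}(w_c-uw_{c+1})\bigr)_c,\ \bigl(-q_c^{-1}\rho w_c\bigr)_c\Bigr),
\]
where $w_{c_0}=0$. The first components show that $\iota'$ is injective. The two images are orthogonal, because
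\[
  \sum_{c=c_0}^{k-1}P\bigl(u^c\rho^k(w_c-uw_{c+1}),z_c\bigr)
  =\sum_{c=c_0+1}^kP\bigl(u^c\rho^kw_c,z_c-z_{c-1}\bigr).
\]
The form that $Y$ induces on $X'$ is the one defined by
\[
  \cT'(w)=\sum_{c=c_0}^{k-1}p_c^{-1}u^c(w_c-uw_{c+1})^2+\sum_{c=c_0+1}^kq_c^{-1}u^c\rho\,w_c^2,
\]
and $\cT'$ is a ladder of level $k+1$. (In the scalar case, the terms involving $q_c$ with $c<k$ are omitted throughout.) Finally, we have
\begin{equation}\label{eq:dimensions}
  \iota(G^kX)\subseteq G^kY,\qquad\iota'(G^{k+1}X')\subseteq G^kY,\qquad h^j(Y)=h^j(X)+h^j(X').
\end{equation}
For the component of $\iota'$ that involves the power series $q_k$, the second inclusion holds because $G^kU_k=U_k$.

For the rest of the proof, we call a subspace of $Y$ positive or negative according to the sign of $(-1)^k$ times the form.

\begin{lem}\label{lem:descent}
The multiplier $\cT'$ is positive on all the models.
\end{lem}

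\begin{proof}
Carry out the construction for $M=M_{t,l}$. We may assume that $t\ge k+1$, since otherwise $G^{k+1}=0$. Put $c_*=k-t+l$, so that $c_*\le k$ and $c_*<l$.

Let $Z$ be the radical of $G^kY$. By (M1) and (M2), it is spanned by the vectors $\rho^{t-k}$ in the summands of the first kind with $c_0\le c<c_*$. Since $h^k(M_c)=1$ exactly for $c\le c_*$, we have $\dim Z=h^k(X')$.

We claim that $Z$ meets $\iota(X)$ and $\iota'(X')$ trivially. We may assume that $c_0<c_*$. If $\iota(z)\in Z$, then every $z_c$, including $z_k=0$, is the image of $z_{c_0}$. Moreover, $z_{c_0}$ is a multiple of the unit $\rho^{t-k}$, and its image in $M_{c_*}\ne0$ vanishes. So $z=0$. If an element $(x_c\rho^{t-k})_c$ of $Z$ lies in $\iota'(X')$, then it is orthogonal to $\iota(z)$ for every family $z$ consisting of the images of a single vector of $M$. This gives $\sum p_cx_cu^c=0$ in $M$, and so all $x_c$ vanish.

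By the claim and \eqref{eq:dimensions}, the orthogonal complement of $\iota(G^kX)$ in $G^kY$ has dimension $\dim G^kX'$, and is therefore equal to
\[
  \iota'(G^{k+1}X')\oplus Z.
\]
By (M1), the space $G^kY$ contains a negative subspace of dimension $e_{k+1}(Y)$. (For the summand with $q_k$, use (U1) for $M$.) By hypothesis, $\iota(G^kX)$ contains a positive subspace $A$ of dimension $e_k(X)$, hence of codimension $e_{k+1}(X)$. The orthogonal complement of $A$ in $G^kY$ still contains a negative subspace of dimension $e_{k+1}(Y)$. It follows that the orthogonal complement of $\iota(G^kX)$ contains one of dimension $e_{k+1}(Y)-e_{k+1}(X)=e_{k+1}(X')$. Projecting away $Z$, we see that $X'$ is positive at $k+1$.
\end{proof}

\newpar
Now carry out the construction for $U$. By Lemma~\ref{lem:descent} and induction, $\iota'(G^{k+1}X')$ contains a negative subspace $A'$ of dimension $e_{k+1}(X')$. Let $A\subseteq\iota(G^kX)$ be a negative semidefinite subspace of the largest possible dimension. Then $A$ and $A'$ are orthogonal and meet trivially, and so $A\oplus A'$ is negative semidefinite. By (U1) and (U2), the space $Y$ is positive at $k$. Hence
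\[
  \dim A+e_{k+1}(X')\le\dim G^kY-e_k(Y)=e_{k+1}(X)+e_{k+1}(X').
\]
So $G^kX$ has at most $e_{k+1}(X)$ nonpositive eigenvalues, and therefore at least $e_k(X)$ positive ones. This proves Theorem~\ref{thm:comparison}.

\section{The nilpotent orbit theorem}

\subsection{Proof of the main theorem}

\newpar
We first combine the results of the last three sections.

\begin{prop}\label{prop:homogeneous}
In the situation of \S\textup{\ref{par:gap}}, the form $Q[e^{sL}]$ polarizes the filtration $F$ on $U$ for every $s>\kappa_n$.
\end{prop}

\begin{proof}
Positivity at $k\le0$ follows from Lemma~\ref{lem:basic}(a), and is trivial for $k>n$. For $1\le k\le n$, define a scalar multiplier $\cT$ of level $k$ by
\[
  \rho^{k-1}\cT=e^{sL}(1+L)^{1-2k}(1-L)^n,\qquad L=\frac u{1-u}.
\]
The operator $(1+L)^k$ identifies $Q[e^{sL}]$ on $F^kU$ with $P[\rho^{k-1}\cT]$ on $G^k$. By Theorem~\ref{thm:comparison}, it is enough to show that $\cT$ is positive on each $M_{t,l}$ with $t\ge k$.

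The elements of $G^kM_{t,l}$ are the $(1+L)^{k-t}A(L)$, where $A$ is a polynomial of degree at most $t-k$. Changing variables in a residue gives $[u^l]f=[L^l]\bigl((1+L)^{l-1}f\bigr)$. The form on $G^kM_{t,l}$ is therefore
\[
  (-1)^t[L^l]\Bigl(e^{sL}(1+L)^{-(t-l)}(1-L)^{n-t}A\bar A'\Bigr).
\]
For $c+r=l+1$, $b=t-l$, and $b'=n-t$, we have $c+r+b+b'=n+1$. By Proposition~\ref{prop:toeplitz} and \S\ref{par:hankel}, the form is polarized at $k$.
\end{proof}

\newpar
We can now prove Theorem~\ref{thm:main}. Suppose that $x=\Re z<-\kappa_n/2\delta(T)$. Choose $y_0>0$, $0<\delta'<\delta(T)$, and $s>\kappa_n$ such that
\[
  2\abs x=2y_0+s/\delta'.
\]
For an eigenvalue $\lambda$ of $T$, take the homogeneous variation in Proposition~\ref{prop:reduction}, and divide $R$ by $\delta'$. We are then in the situation of \S\ref{par:gap}, with $L=-N/\delta'$. By Proposition~\ref{prop:homogeneous}, the form $Q[e^{-2y_0N}e^{sL}]=Q[e^{2xN}]$ polarizes $\Flim$ on the $\lambda$-eigenspace of $T_s$. The eigenspaces are orthogonal, and $\Flim$ is compatible with them. Hence $e^{zN}\Flim\in D$.

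For the distance estimate, let $x_1$ be the number called $x_0$ in (B). We only need to consider the strip $x_1\le\Re z\le x_0$. Both $\Phi$ and $\Phinil$ are period mappings on the half-plane $\Re z<-\kappa_n/2\delta(T)$. By (E), their derivatives on the strip are bounded in terms of the rank and of the distance from $x_0$ to the edge of that half-plane. Comparing $z$ with $x_1+i\Im z$, we find that $d_D(\Phi(z),\Phinil(z))$ is bounded on the strip. Since $\abs{\Re z}^me^{-\delta(T)\abs{\Re z}}$ is bounded from below there, \eqref{eq:distance} holds after increasing $C$.

\newpar
Next, we prove Corollary~\ref{cor:several}. By \cite[Thm.~B(i)]{Deng}, the mapping
\[
  \Psi(e^{z_1},\dots,e^{z_d})=e^{-\sum z_iN_i}\Phi(z)
\]
extends holomorphically to $\Delta^d$; by definition, $\Flim=\Psi(0)$. For $0\le j\le d$, put
\[
  \Phi_j(z)=e^{\sum z_iN_i}\,\Psi(0,\dots,0,e^{z_{j+1}},\dots,e^{z_d}).
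\]
This mapping is horizontal, being the locally uniform limit, as $x\to\infty$, of the horizontal mappings $e^{x(N_1+\dots+N_j)}\Phi(z_1-x,\dots,z_j-x,z_{j+1},\dots,z_d)$. As a function of $z_j$, it is the nilpotent orbit of $\Phi_{j-1}$. By Theorem~\ref{thm:main} and induction on $j$, we get $\Phi_j(z)\in D$ whenever $z\in\HH^d$ and $\Re z_i<-\kappa_n/2$ for $i\le j$.

\subsection{Proof that the half-plane is optimal}

\newpar
Write $n=2l+\alpha$ with $\alpha\in\{0,1\}$, and put $b=l+\alpha$. The polynomial $\chi=L^{l+1}(1+L)^b$ has degree $n+1$. On $V=\CC[L]/(\chi)$, let $F^k$ be spanned by the polynomials of degree at most $n-k$, and put
\[
  Q(A,A')=(-1)^n\sum\Res\frac{A\bar A'}\chi\,dL,
\]
where the sum is over both poles.

\begin{lem}
For every $s>0$, the form $Q[e^{sL}]$ polarizes $F$.
\end{lem}

\begin{proof}
Suppose that a real polynomial $A\ne0$ lies in the radical of $Q[e^{sL}]$ on the polynomials of degree less than $r$, where $1\le r\le n+1$. The function
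\[
  \psi(x)=\sum\Res\frac{Ae^{xL}}\chi\,dL
\]
is nonzero, and has the form $p_1(x)+p_2(x)e^{-x}$ with $\deg p_1\le l$ and $\deg p_2<b$. By Rolle's theorem, it has at most $n$ real zeros, counted with multiplicity. But it vanishes to order at least $r$ at $x=s$, and to order at least $n+1-r$ at $x=0$. So the form is nondegenerate on each $F^k$.

To find the signature, let $s\to0$. The entries of the Gram matrix are $(-1)^n\varphi^{(i+j)}(s)$, where $\varphi(s)=s^n/n!+O(s^{n+1})$. After multiplication by $s^{i+j-n}$, they converge to the entries for the form $(-1)^n[L^n](e^LA\bar A')$. That form polarizes $F$ by \S\ref{par:hankel}.
\end{proof}

\newpar
By the lemma, $\Phi(z)=e^{-\delta zL}F$ is the period mapping of a polarized variation on $\dst$, with $h^0=\dots=h^n=1$. Its monodromy $T=e^{-2\pi i\delta L}$ has the eigenvalues $1$ and $e^{2\pi i\delta}$, and so $\delta(T)=\delta$. The filtration $\Flim=\lim e^{-zN}\Phi(z)$ is the orthogonal direct sum of the pieces of $F$ with respect to $R=-\delta L$. The piece at zero is the quotient $\CC[L]/(L^{l+1})$. On it, the form $Q[e^{2(\Re z)N}]$ equals
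\[
  (-1)^n[L^l]\bigl(e^{sL}(1+L)^{-b}A\bar A'\bigr),\qquad s=2\delta\abs{\Re z}.
\]
The subspace $F^{b+1}$ of this piece consists of the polynomials of degree less than $l$. Up to sign, its Gram determinant is
\[
  \tau_{1,l}(b,0)=\tau_{l,1}(0,b)=[L^l]\bigl(e^{sL}(1-L)^b\bigr)=(-1)^l\Lag_l^{(\alpha)}(s).
\]
This vanishes at $s=\kappa_n$. Hence $\Phinil(z)\notin D$ for $\Re z=-\kappa_n/2\delta$. Adding constant Hodge structures with trivial monodromy changes neither this fact nor $\delta(T)$, and produces any period domain with $n+1$ consecutive nonzero Hodge numbers. This proves Theorem~\ref{thm:sharp}.

\begin{note}
For $\delta=1$, the direct sum of this example and its complex conjugate is a polarized real variation of weight $n$ with unipotent monodromy. By the Jacobson--Morozov theorem, the underlying real vector space is an orthogonal sum of irreducible representations of $\mathfrak{sl}_2(\RR)$, each tensored with a real symmetric or alternating form. So the polarization and $T$ can be defined over $\mathbb Q$, and $T$, being unipotent, preserves a lattice. The bound is therefore optimal for integral variations as well. In Schmid's coordinate $z/2\pi i$ on the upper half-plane, the nilpotent orbit of an effective variation of weight $n$ with unipotent monodromy lies in $D$ above the height $\kappa_n/4\pi$, and for $n\ge2$ no smaller height works in general.
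\end{note}

\begin{thebibliography}{MMS}

\bibitem[CDK]{CDK}
E.~Cattani, P.~Deligne, and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[CKS]{CKS}
E.~Cattani, A.~Kaplan, and W.~Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. \textbf{87} (1987), 217--252.

\bibitem[Den]{Deng}
Y.~Deng, \emph{On the nilpotent orbit theorem of complex variations of Hodge structure}, arXiv:2203.04266.

\bibitem[Gau]{Gau}
W.~Gautschi, \emph{Orthogonal polynomials: computation and approximation}, Oxford University Press, 2004.

\bibitem[IIM]{IIM}
T.~Ikeda, S.~Iwao, and T.~Maeno, \emph{Peterson isomorphism in $K$-theory and relativistic Toda lattice}, arXiv:1703.08664.

\bibitem[KK]{KK}
M.~Kashiwara and T.~Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 345--407.

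\bibitem[Mac]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MMS]{MMS}
P.~Macias Marques, C.~McDaniel, and A.~Seceleanu, \emph{Higher Lorentzian polynomials, higher Hessians, and the Hodge--Riemann relations for graded oriented Artinian Gorenstein algebras in codimension two}, Int. Math. Res. Not. (2025), no.~13; corrigendum, arXiv:2602.09976.

\bibitem[RT]{RT}
J.~Ross and M.~Toma, \emph{Hodge--Riemann bilinear relations for Schur classes of ample vector bundles}, arXiv:1905.13636.

\bibitem[SS]{SS}
C.~Sabbah and C.~Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem[Sch]{Sch}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sze]{Sze}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

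\bibitem[Tim]{Tim}
V.~A. Timorin, \emph{Mixed Hodge--Riemann bilinear relations in a linear context}, Funct. Anal. Appl. \textbf{32} (1998), 268--272.

\bibitem[Zuc]{Zuc}
S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. (2) \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
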